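# Exact detours from thin cuts: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akmal, Vassilevska Williams, Williams and Xu proved that $k$-Detour in undirected graphs can be solved in randomized time $1.853^k\,\mathrm{poly}(n)$. We give a short proof from first principles, with the better base $2^{7/8}<1.835$. The algorithm tests one polynomial at a random point. It calls no $k$-Path algorithm and has no cases to balance. The only outside tools are elementary linear algebra and the Schwartz–Zippel lemma. One further paragraph lowers the base to $1.657$.

## 1. Introduction

In **$k$-Detour** we are given an $n$-vertex graph, vertices $s,t$ and an integer $k\ge1$. We must decide whether there is a simple $s$–$t$ path of length exactly $\operatorname{dist}(s,t)+k$. All input graphs here are simple and undirected.

**Previous results.** Bezáková, Curticapean, Dell and Fomin [4] reduced the problem to finding paths of a given length at most $2k+1$ between given endpoints. With the $1.657^k\,\mathrm{poly}(n)$ algorithm for $k$-Path of Björklund, Husfeldt, Kaski and Koivisto [7], this gives time $2.746^k\,\mathrm{poly}(n)$. The main theorem of Akmal, Vassilevska Williams, Williams and Xu [2] improves this to $1.853^k\,\mathrm{poly}(n)$. We know of no better bound and no other proof of that theorem.

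A recent preprint [1] solves undirected $k$-Path in time $2^{o(k)}\mathrm{poly}(n)$, by a long argument that relies on a tensor-contraction theorem. Its theorem is stated for paths with free endpoints, so it does not directly supply the subroutine needed in [4]. We do not use it.

**Our result.**

> **Theorem.** For every fixed integer $c\ge1$, undirected $k$-Detour has a randomized algorithm with running time
> $$2^{\frac34(1+\frac1c)k}\,n^{O(c)}.$$
> It never accepts a no-instance, and it accepts a yes-instance with probability at least $1-2^{-n}$. In particular, $c=6$ gives time $2^{7k/8}\,\mathrm{poly}(n)\le1.835^k\,\mathrm{poly}(n)$, which implies the main theorem of [2].

**What is new.** Like [2, 4], we split a solution along breadth-first layers. Those papers split it only where a single strand of the path passes, which leaves pieces of length up to about $3k/2$ and $2k$ respectively. We split it wherever at most $c$ strands pass, which leaves pieces with at most $(1+1/c)k$ interior edges. We never record how the strands connect, because wrong connections create cycles, and cycles cancel in characteristic 2. The pieces are short enough that the plain random-bipartition sieve, with exponent $3/4$, suffices.

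The table shows what happens to each ingredient of [2].

| Ingredient of [2] | Here |
|---|---|
| Splitting lemma using forward, backward and stable edges | A pigeonhole count |
| Bipartitioned-path lemma, proved by a case analysis of labelled walks | Vandermonde's determinant and reversal of disjoint cycles |
| The $1.657^k$ algorithm for $k$-Path, used as a black box | Not needed |
| A second bipartition, by distance parity, and its counting lemma | Not needed |
| A base case, three inductive cases, and the balancing threshold $\alpha=0.55814$ | One recurrence |

The price is a polynomial factor of higher degree. We do not address the separate deterministic bounds of [2].

**Credit.** Algebraic sieving for paths goes back to Koutis [10] and Williams [13]. Cycle reversal, the random bipartition, and the objects we call tokens come from Björklund [5] and from [7]. Determinants enumerate paths in the same way in [6, 9, 12]. Lemma 1 is an explicit variant of the sieves of Eiben, Koana and Wahlström [9], with Vandermonde vectors as in [8, 9]. Cutting at layers that a solution uses lightly is in the spirit of Baker [3]. Everything we need from these works is proved below.

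## 2. Setup

Discard the vertices not reachable from $s$, and reject if $t$ is among them. Let $V$ be the remaining vertex set and let $d=\operatorname{dist}(s,t)$. Reject if $d+k+1>|V|$.

Attach two new vertices $s',t'\notin V$ by edges $s's$ and $tt'$, and let $E$ be the resulting edge set. A *solution* is a simple $s'$–$t'$ path that visits exactly $d+k+1$ vertices of $V$. We must decide whether one exists.

Define the *levels* by $L_{-1}=\{s'\}$, $L_{d+1}=\{t'\}$ and
$$L_i=\{v\in V:\min(\operatorname{dist}(s,v),d)=i\}\qquad(0\le i\le d).$$
For $0\le i\le d+1$, the *cut* $C_i$ is the set of edges between $L_{i-1}$ and $L_i$. Every edge lies inside a level or in exactly one cut. Hence every $s'$–$t'$ path uses every cut.

Fix a field $\mathbb F$ of characteristic 2 with $10n^2\le|\mathbb F|<20n^2$. It can be constructed in polynomial time by exhaustive search. Assign distinct elements $\bar a\in\mathbb F$ to all $a\in V\cup E$. Each edge $e$ has a variable $x_e$. For a multiset $H$ of edges, write $x^H=\prod_{e\in H}x_e$. An *arc* is an oriented edge, and it has the same variable as that edge.

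We use the Schwartz–Zippel lemma [11]: a nonzero polynomial of total degree $\delta$ over $\mathbb F$ vanishes at a uniformly random point with probability at most $\delta/|\mathbb F|$.

Finally, put
$$K=k+\lfloor k/c\rfloor,\qquad R=\lfloor 3K/4\rfloor+2c .$$

## 3. A sieve that removes repeated edges

Let $A\subseteq V$. A multiset $H$ of edges is *$A$-regular* if every vertex of $A$ has degree 0 or 2 in $H$. Its *tokens* are

- the vertices of $A$ that have degree 2 in $H$, and
- the edges of $H$ with no end in $A$, listed with multiplicity.

Charging each vertex token half to each of its two edges shows that the number of tokens is
$$\sum_{e\in H}w_A(e),\qquad\text{where}\quad w_A(e)=\begin{cases}1/2&\text{if $e$ has exactly one end in $A$,}\\ 1&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 1.** *There are constants $g_A(H)\in\mathbb F$, one for each $A$-regular $H$, with the following properties.*

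*(a) $g_A(H)\ne0$ if and only if $H$ has no repeated edge and at most $R$ tokens.*

*(b) Let $f=\sum_H\alpha_Hx^H$ be a polynomial over $\mathbb F$ of degree at most $2n$, where every $H$ is $A$-regular. Then*
$$f^*:=\sum_H\alpha_H\,g_A(H)\,x^H$$
*can be evaluated at any point using $2^R\,\mathrm{poly}(n)$ evaluations of $f$ and field operations.*

*Proof.* Let $a_1,\dots,a_r$ be the tokens of $H$, and let $e_v,e'_v$ be the two edges at a vertex token $v$. Put $g_A(H)=0$ if $r>R$, and otherwise
$$g_A(H)=\prod_{i<j}(\bar a_i+\bar a_j)\prod_{\text{vertex tokens }v}(\bar e_v+\bar e'_v).$$
The first product vanishes exactly when an edge with no end in $A$ is repeated. The second vanishes exactly when an edge with an end in $A$ is repeated. This proves (a).

For (b), let $\mathcal P_r$ consist of the $2^r$ polynomials $p(T)=\sum_{j\in S}T^j$ with $S\subseteq\{0,\dots,r-1\}$. For all $b_1,\dots,b_r\in\mathbb F$,
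$$\sum_{p\in\mathcal P_r}p(b_1)\cdots p(b_r)=\prod_{i<j}(b_i+b_j).\tag{2}$$
Indeed, the term $b_1^{j_1}\cdots b_r^{j_r}$ occurs once for each $S\supseteq\{j_1,\dots,j_r\}$. The number of such $S$ is odd exactly when the $j_i$ are distinct. In characteristic 2, the surviving terms form Vandermonde's determinant.

Take new variables $\sigma,\tau$, and obtain $f_p$ from $f$ by the substitution
$$x_e\mapsto\begin{cases}x_e\prod_{v\in e\cap A}\bigl(\tau+\sigma\,\bar e\,p(\bar v)\bigr)&\text{if $e$ has an end in $A$,}\\[2pt] x_e\,\tau\sigma\,p(\bar e)&\text{otherwise.}\end{cases}$$
With brackets denoting coefficient extraction, we claim that
$$f^*=\sum_{r=0}^{R}\ \sum_{p\in\mathcal P_r}[\sigma^r\tau^r]\,f_p .\tag{3}$$
By linearity it suffices to take $f=x^H$. Then
$$f_p=x^H\prod_{\text{edge tokens }e}\tau\sigma\,p(\bar e)\prod_{\text{vertex tokens }v}\bigl(\tau+\sigma\bar e_v\,p(\bar v)\bigr)\bigl(\tau+\sigma\bar e'_v\,p(\bar v)\bigr).$$
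Each token contributes total degree 2 in $\sigma,\tau$. So $\sigma^r\tau^r$ occurs only when $r$ is the number of tokens. Each term of its coefficient contains $r$ factors $p(\cdot)$, one for each $\sigma$.

By (2), summing over $p\in\mathcal P_r$ kills the terms that take two such factors from one token. The remaining terms take exactly one from each token, and for $r\le R$ they sum to $g_A(H)x^H$. This proves (3).

The sum (3) has fewer than $2^{R+1}$ summands. Each is computed by interpolation, since $f_p$ has degree at most $4n$ in $\sigma,\tau$. ∎

## 4. The polynomial

A *cover* $D$ consists of a directed $s'$–$t'$ path and zero or more directed cycles in the graph, all simple and pairwise vertex-disjoint. A cycle may have length 2, that is, it may use one edge in both directions. The *size* of $D$ is the number of vertices of $V$ that it visits.

Let $I\subseteq\{0,\dots,d+1\}$ contain $0$ and $d+1$. Consecutive elements $i<j$ of $I$ define a *slab*
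$$U=L_i\cup\dots\cup L_{j-1}.$$
The slabs partition $V$, and the edges with exactly one end in $U$ are those of $C_i\cup C_j$. Let $D_U$ be the multiset of undirected edges of $D$ with at least one end in $U$. Every vertex of $U$ has degree 0 or 2 in $D_U$.

Call $(D,I)$ *admissible* if $D$ has at most $c$ arcs in $C_i$ for each $i\in I$. Choose $A\subseteq V$ uniformly at random, and define
$$\Psi=\sum_{\substack{(D,I)\text{ admissible}\\ D\text{ of size }d+k+1}}\ \ \prod_{\text{slabs }U\text{ of }I}g_{A\cap U}(D_U)\,x^{D_U}.$$

**Lemma 2.** *If there is no solution, then $\Psi=0$. If there is a solution, then $\Psi\ne0$ with probability at least $1/2$.*

*Proof.* **Covers with cycles contribute nothing.** If $D$ has a cycle of length 2, then some $D_U$ has a repeated edge, and the term is zero by Lemma 1(a). If $D$ has $q\ge1$ cycles, all of length at least 3, then reorienting them gives $2^q$ distinct covers. Size, admissibility and the term itself do not depend on orientations, so for each $I$ these $2^q$ terms cancel. Only pairs $(P,I)$ with $P$ a solution remain. This proves the first statement.

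**The remaining terms cannot cancel.** In $\prod_Ux^{P_U}$, an edge of $P$ has exponent 2 if it joins two different slabs, and exponent 1 otherwise. Since $P$ uses every cut, this monomial determines both $P$ and $I$. By Lemma 1(a), it therefore suffices to find one admissible pair $(P,I)$ in which every $P_U$ has at most $R$ tokens with respect to $A\cap U$.

**Thin cuts give such a pair.** Fix a solution $P$. Call a cut *thin* if it contains at most $c$ edges of $P$. Let $I$ index the thin cuts, which include $C_0$ and $C_{d+1}$. Then $(P,I)$ is admissible.

The path $P$ has $(d+2)+k$ edges and uses each of the $d+2$ cuts. So if $h$ cuts are not thin, then $ch\le k$. The set $N$ of edges of $P$ outside the thin cuts therefore satisfies
$$|N|\le(d+2+k)-(d+2-h)=k+h\le K .$$

The edges of $N$ lie on a path in $V$. Revealing $A$ along this path shows that the values $w_A(e)$, for $e\in N$, are independent and uniform on $\{1/2,1\}$. By symmetry, with probability at least $1/2$,
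$$\sum_{e\in N}w_A(e)\le\tfrac34|N|\le\tfrac34K.\tag{4}$$

Suppose (4) holds, and let $U$ be a slab. The edges of $P$ inside $U$ belong to $N$, and on them $w_{A\cap U}=w_A$. There are at most $2c$ other edges in $P_U$. By (1), $P_U$ has at most $\lfloor3K/4\rfloor+2c=R$ tokens. ∎

## 5. Evaluating the polynomial

**Lemma 3.** *Given $A$, the polynomial $\Psi$ can be evaluated at any point in time $2^Rn^{O(c)}$.*

*Proof.* A *state* is a nonempty set of at most $c$ arcs in a single cut. In $C_0$ we allow only the state $\{s'\to s\}$, and in $C_{d+1}$ only $\{t\to t'\}$. There are $n^{O(c)}$ states.

Let $F,F'$ be states in $C_i,C_j$ with $i<j$, and let $U=L_i\cup\dots\cup L_{j-1}$. A *piece* from $F$ to $F'$ is a set $Q$ consisting of $F\cup F'$ and some arcs inside $U$, such that every vertex of $U$ has in- and out-degree both 0 or both 1. With a new variable $z$, put
$$f_{F,F'}=\sum_{\text{pieces }Q}z^{\#\{\text{vertices of $U$ missed by }Q\}}\,x^Q .$$

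**One slab.** If a vertex of $U$ is the tail of two arcs of $F\cup F'$, or the head of two, there are no pieces. Otherwise, let $X$ be the set of vertices of $U$ that are not tails of arcs in $F\cup F'$, and let $Y$ be the set of those that are not heads.

Pieces correspond exactly to bijections $\pi:X\to Y$ that send each vertex to itself or to a neighbour. The fixed points are the missed vertices, and every other $u\in X$ gets the arc $u\to\pi(u)$. Let $M$ be the $V\times V$ matrix with $M_{uu}=z$, with $M_{uv}=x_{uv}$ for edges $uv$, and with zeros elsewhere. Signs do not matter in characteristic 2, so
$$f_{F,F'}=x^{F\cup F'}\det M[X,Y],$$
read as $0$ if $|X|\ne|Y|$.

Thus $f_{F,F'}$ can be evaluated in polynomial time. Its monomials are $(A\cap U)$-regular and have degree at most $2n$ in $x$. For any value of $z$, Lemma 1(b), applied with the set $A\cap U$, evaluates $f^*_{F,F'}$ in time $2^R\,\mathrm{poly}(n)$.

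**Joining the slabs.** Cutting an admissible pair $(D,I)$ at the cuts indexed by $I$ gives a sequence of states, in increasing cuts from $C_0$ to $C_{d+1}$, with a piece between each two consecutive states. Conversely, take the union of any such sequence of pieces. Every vertex of $V$ has in- and out-degree both 0 or both 1, while $s'$ has only an outgoing arc and $t'$ only an incoming arc. So the union is a cover, and the correspondence is a bijection.

Define
$$B(\{s'\to s\})=1,\qquad B(F')=\sum_{F\text{ in an earlier cut than }F'}B(F)\,f^*_{F,F'} .$$
The exponent of $z$ counts the vertices of $V$ that a cover misses, so the bijection gives
$$\Psi=\bigl[z^{|V|-(d+k+1)}\bigr]\,B(\{t\to t'\}).$$
The degree in $z$ is at most $n$. We run the recurrence for $n+1$ values of $z$ and interpolate. ∎

**Proof of the Theorem.** Choose $A$ at random, evaluate $\Psi$ at a uniformly random point, and accept if the value is nonzero. By Lemma 2, a no-instance is never accepted.

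We have $\deg\Psi\le2(n+1)\le|\mathbb F|/2$. So by Lemma 2 and Schwartz–Zippel, a yes-instance is accepted with probability at least $1/4$. Running $3n$ independent trials lowers the error to $(3/4)^{3n}<2^{-n}$. By Lemma 3, the total time is $2^Rn^{O(c)}\le2^{\frac34(1+\frac1c)k}n^{O(c)}$. ∎

## 6. A sharper constant

This section is not needed for the Theorem. It applies the trade-off of [5, 7], using a smaller sieve and more trials.

**Corollary.** *Undirected $k$-Detour can be solved in randomized time $1.657^k\,\mathrm{poly}(n)$.*

*Proof.* Choose $m\in\{0,\dots,K\}$ to maximize $\binom Km2^{-m/2}$. By the binomial theorem, this maximum is at least $(1+2^{-1/2})^K/(K+1)$. Run the same algorithm with $R=\lfloor(K+m)/2\rfloor+2c$.

In the analysis only (4) changes. Let $\mu$ be the number of edges $e\in N$ with $w_A(e)=1$, so that $\sum_{e\in N}w_A(e)\le(K+\mu)/2$. The variable $\mu$ is a sum of at most $K$ independent fair bits. Hence $\mu\le m$ with probability at least $\rho=2^{-K}\binom Km$, and in that event $\Psi\neq0$.

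So $\lceil2n/\rho\rceil$ trials suffice, and the total time is
$$\frac{2^{3K/2}}{\binom Km2^{-m/2}}\,n^{O(c)}\le\beta^Kn^{O(c)},\qquad\text{where}\quad\beta=\frac{2^{3/2}}{1+2^{-1/2}}=1.65685\ldots$$
For $c=10^4$ we have $\beta^{1+1/c}<1.657$. ∎

Akmal et al. [2] asked whether $k$-Detour can be solved as quickly as $k$-Path. The proof of the Corollary shows that the base for $k$-Detour can be brought arbitrarily close to the base $\beta$ of the $k$-Path algorithm of [7], although the degree of the polynomial factor then becomes very large.

## References

1. Ajaykrishnan E S, D. Lokshtanov, S. Saurabh, J. Xue. After ETH: Subexponential parameterized algorithms for undirected paths and cycles. arXiv:2612.13406, 2026.
2. S. Akmal, V. Vassilevska Williams, R. Williams, Z. Xu. Faster detours in undirected graphs. ESA 2023. arXiv:2307.01781.
3. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41, 1994.
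4. I. Bezáková, R. Curticapean, H. Dell, F. V. Fomin. Finding detours is fixed-parameter tractable. ICALP 2017. arXiv:1607.07737.
5. A. Björklund. Determinant sums for undirected Hamiltonicity. *SIAM J. Comput.* 43, 2014.
6. A. Björklund, T. Husfeldt. Finding longer cycles via shortest colourful cycle. arXiv:2408.03699, 2024.
7. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Narrow sieves for parameterized paths and packings. *J. Comput. Syst. Sci.* 87, 2017.
8. C. Brand, H. Dell, T. Husfeldt. Extensor-coding. STOC 2018.
9. E. Eiben, T. Koana, M. Wahlström. Determinantal sieving. *TheoretiCS*, 2025. arXiv:2304.02091.
10. I. Koutis. Faster algebraic algorithms for path and packing problems. ICALP 2008.
11. J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980. See also R. Zippel, Probabilistic algorithms for sparse polynomials, EUROSAM 1979.
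12. M. Wahlström. Abusing the Tutte matrix: An algebraic instance compression for the K-set-cycle problem. STACS 2013.
13. R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time. *Inform. Process. Lett.* 109, 2009.
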